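\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\OPT}{\mathtt{OPT}}
\newcommand{\ALG}{\mathtt{ALG}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Online Contract Selection with a Random Start:\\ A Sharp Prophet Inequality for Minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A system must stay under contract for $n$ consecutive periods. In each period it sees one random price, at which it may buy a contract of any length. Constant competitive ratios are known for i.i.d.\ prices, whereas Chi and Perez-Salazar showed that no constant is possible for independent prices with different distributions. We prove that this impossibility disappears once the adversary cannot choose the period in which the system starts. For arbitrary independent prices, in an arbitrary fixed order, and a uniformly random start, the optimal competitive ratio is exactly $3$ for deferred contracts. For concurrent contracts it lies between $3$ and $2e$. The upper bounds hold for every horizon and cover all seasonal sequences of independent prices.

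The first result is a prophet inequality for minimization that assumes nothing about the shape of the distributions. On a uniformly random subinterval of any independent sequence of nonnegative integrable costs, an optimal stopping rule pays at most $3$ times the expected minimum, and $3$ cannot be improved. The proof decomposes every instance into two-point instances, simultaneously for all intervals, and ends with a sharp inequality of Hardy type. We also show that one sample per distribution suffices for a constant ratio, and that without independence the optimal ratio for prices in $[1,b]$ is $\Theta(\log b)$.
\end{abstract}

\section{Introduction}

The classical prophet inequality says that a gambler who sees independent nonnegative rewards one at a time can collect half of their expected maximum~\citep{KS77}. It requires nothing of the distributions or of their order. The corresponding statement for costs is false. If $X_1=1$, and $X_2$ equals $1/\varepsilon$ with probability $\varepsilon$ and $0$ otherwise, then every stopping rule pays $1$ in expectation while the prophet pays $\varepsilon$. No constant holds even for i.i.d.\ costs~\citep{EHLM17}.

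Online contract selection is a minimization problem in which constants do exist. A decision-maker has to keep a service running, receives one price per period, and chooses for how long to commit to that price. In \emph{Online Selection with Concurrent Contracts} (OSCC), due to \citet{Disser20}, a contract takes effect when it is signed, so contracts may overlap. In \emph{Online Selection with Deferred Contracts} (OSDC), due to \citet{CP26}, it takes effect when the earlier contracts have run out. For i.i.d.\ prices both models have bounded competitive ratios. For non-identical prices, \citet{CP26} give an instance with ratio $\Omega(n)$ in both models, and they ask for intermediate models in which a constant survives.

Non-identical prices are the rule in the motivating applications, since labor, energy and insurance all have cheap and expensive seasons. The usual way to weaken the adversary is to shuffle the periods, but shuffling erases the seasons. We keep the order fixed and randomize a single number: the date on which the need for coverage arises. Equivalently, one customer starts in each period, and we compare the total cost of the customers with the total cost they would have with foresight.

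\paragraph{Summary of our results.}
With a uniformly random start, the optimal competitive ratio of OSDC over all independent price sequences is exactly $3$. In the language of optimal stopping, we prove that
\begin{equation}\label{eq:main}
\sum_{1\le s\le t\le N}\ \inf_{s\le\tau\le t}\E[X_\tau]\ \le\ 3\sum_{1\le s\le t\le N}\E\Big[\min_{s\le i\le t}X_i\Big]
\end{equation}
for all independent nonnegative $X_1,\dots,X_N$ with finite means, where $\tau$ ranges over stopping times. The constant is best possible. We also identify the worst-case instances when the intervals $[s,t]$ carry arbitrary weights. For OSCC we prove an upper bound of $2e$; its exact ratio remains open. Table~\ref{tab} lists these results together with two that concern the remaining assumptions.

\begin{table}[h]\small\centering
\begin{tabular}{|l|c|c|c|l|}\hline
Prices & Start & OSDC & OSCC & Source\\\hline
Independent, known distributions & fixed & $\Omega(n)$ & $\Omega(n)$ & \citet{CP26}\\\hline
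Independent, known distributions & random & $3$ (tight) & in $[3,2e]$ & Theorems~\ref{thm:D} and~\ref{thm:C}\\
Independent, one sample of each & random & $\le 32$ & $\le 64$ & Theorem~\ref{thm:sample}\\
Arbitrarily correlated, in $[1,b]$ & random & $\Theta(\log b)$ & $\Theta(\log b)$ & Theorem~\ref{thm:corr}\\\hline
\end{tabular}
\caption{Optimal competitive ratios for non-identical prices in a fixed order.}\label{tab}
\end{table}

\subsection{Problem Formulation}

An instance consists of a calendar of $N$ periods, a horizon $n\ge1$, and independent nonnegative prices $X_1,\dots,X_N$ with finite means and known distributions $F_1,\dots,F_N$. A decision-maker who starts in period $s$ knows $s$ and must cover the periods $s,\dots,\min\{s+n-1,N\}$. To avoid writing this minimum, we put $X_t=0$ for $t>N$.

In period $t\ge s$ the decision-maker sees $X_t$, chooses an integer length $r_t\ge0$, and pays $r_tX_t$. In OSDC, period $t$ is covered if $r_s+\dots+r_t\ge t-s+1$. In OSCC, it is covered if $i+r_i>t$ for some $i\in[s,t]$. Let $\ALG_s^{\mathrm D}$ and $\ALG_s^{\mathrm C}$ be the optimal expected online costs from start $s$. Lengths that cover every period in OSCC also do so in OSDC, so $\ALG^{\mathrm D}_s\le\ALG^{\mathrm C}_s$. In both models the expected offline cost is
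\[
\OPT_s=\sum_{t=s}^{s+n-1}M_{s,t},\qquad\text{where }M_{s,t}=\E[\min\{X_s,\dots,X_t\}].
\]
The start is uniform on $\{1,\dots,N\}$, and as usual we compare expected costs. The competitive ratio of an instance in model $\mathcal M\in\{\mathrm D,\mathrm C\}$ is therefore
\[
\sum_{s=1}^N\ALG^{\mathcal M}_s\Big/\sum_{s=1}^N\OPT_s .
\]
This is a guarantee on average over the start. By the lower bound of \citet{CP26}, no constant can hold for each start separately.

\subsection{Overview of Our Contributions}

\paragraph{Worst-case instances.}
Call an instance a \emph{bubble} if every price is either $0$ or the mean of the next price, until a date after which all prices are $0$. In a bubble, waiting brings an online buyer nothing unless it can wait past the end, while the prophet gains from every zero. We show that every independent sequence has the same stopping values as a superposition of bubbles, and at least their prophet values, on all intervals at once. The bubbles correspond to the trajectories of the dynamic program.

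\paragraph{Tight competitive ratio for OSDC.}
A bubble is described by one monotone sequence of numbers, and for bubbles~\eqref{eq:main} becomes an inequality of Hardy type. We prove it with its sharp constant. In the matching instance, the price grows as the inverse square of the time left.

\paragraph{Competitive ratio for OSCC.}
We use a dynamic program whose values do not depend on the start. Once each price is replaced by the total cost of acting on it, these values are ordinary stopping values, and the same decomposition applies. The analysis loses a factor $e$ for overlapping contracts and a factor $2$ in a second inequality of Hardy type.

\paragraph{Seasonal prices and free order.}
Both bounds extend to periodic sequences of distributions. This gives constant ratios for the free-order model proposed by \citet{CP26}. Period one is the i.i.d.\ model, where $2e<5.44$ improves the bound $6.052$ of \citet{Disser20} for arbitrary $n$. (The smaller bound $4.179$ of \citet{CP26} is asymptotic in $n$.)

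\paragraph{Beyond known and independent distributions.}
A constant ratio needs only one sample of each price, such as the previous season's record. It does need independence: even for a stationary Markov chain, the ratio can grow logarithmically with the price range.

\subsection{Related Work}

\textbf{Prophet inequalities for costs.} Earlier positive results restrict the distributions or relax the selection. \citet{LM24} obtain distribution-dependent constants for a class of i.i.d.\ costs. For costs in $[1,b]$, \citet{LW26} obtain ratios polynomial in $b$, including the order $\sqrt b$ for non-identical costs. \citet{QVW24} allow fractional purchases, and \citet{ABF26} allow several selections.

\textbf{Problems over time.} The reduction of OSDC to stopping problems (Lemma~\ref{lem:red}) is due to \citet{CP26}. Their hard non-identical instance is a bubble up to scaling and a change of its first price. Our dynamic program for OSCC modifies that of \citet{Disser20}: we let it run until one contract spans a full horizon, a device that \citet{CP26} use in their analysis. Maximization over time is studied by \citet{APS25} and \citet{PV24}. Random horizons~\citep{ABGMW20} and restricted sets of orders~\citep{ADK21} have also been studied for maximization.

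\textbf{Extremal instances and Hardy inequalities.} Reductions to two-point variables for a single interval go back to \citet{HK81} and \citet{Hill83}. For one interval and costs in $[0,1]$, our decomposition recovers Hill's inequality, which in cost form says that the expected minimum is at least the square of the stopping value. What is new here is a single decomposition that serves all intervals. Lemmas~\ref{lem:hardy1} and~\ref{lem:hardy2} are relatives of the inequality of \citet{Knopp28} for harmonic means, and we prove both in full.

\section{Preliminaries}

Let $V_{s,j}$ be the least value of $\E[X_\tau]$ over stopping times $\tau\in[s,j]$. Backward induction gives
\begin{equation}\label{eq:dp}
V_{j+1,j}=\infty,\qquad V_{s,j}=\E[\min\{X_s,V_{s+1,j}\}]\quad(s\le j).
\end{equation}
The value $V_{s,j}$ is nonincreasing in $j$, and $V_{s,N+1}=0$ for $s\le N+1$.

\begin{lemma}[\citealp{CP26}]\label{lem:red}
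$\ALG_s^{\mathrm D}=\sum_{j=s}^{s+n-1}V_{s,j}$.
\end{lemma}
\begin{proof}
The contract that covers period $j$ is bought at a stopping time in $[s,j]$, which gives the lower bound. For the upper bound, in period $t$ buy every uncovered period $j\le s+n-1$ with $X_t\le V_{t+1,j}$. These periods form an initial segment of the uncovered ones, and the segment contains $t$ if $t$ is uncovered. Period $j$ then has expected cost $V_{s,j}$.
\end{proof}

\section{Optimal Competitive Ratio for OSDC}\label{sec:D}

Write $\mathcal H_n$ for the $n$-th harmonic number.

\begin{theorem}\label{thm:D}
Every instance satisfies $\sum_s\ALG^{\mathrm D}_s\le3\sum_s\OPT_s$. For every $n$, there is an instance with $N=n$ whose ratio is at least $3-3/(\mathcal H_{n+1}-1)$.
\end{theorem}

By Lemma~\ref{lem:red}, the case $n=N$ is~\eqref{eq:main}. Section~\ref{sec:dec} reduces the upper bound to bubbles, Section~\ref{sec:hardy} proves it for bubbles, and Section~\ref{sec:match} gives the matching instance.

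\subsection{Decomposition into Bubbles}\label{sec:dec}

A \emph{bubble} $\omega$ is given by an end $j\in\{1,\dots,N\}$ and probabilities $p_1,\dots,p_j$. Put $w_t=p_tp_{t+1}\cdots p_j$ and $w_{j+1}=1$. For $t\le j$ the price is $w_{t+1}$ with probability $p_t$ and $0$ otherwise. For $t>j$ it is $0$. Since $w_t$ is nondecreasing in $t$, the stopping and prophet values of the bubble are
\begin{equation}\label{eq:bubble}
V^\omega_{s,t}=w_s,\qquad M^\omega_{s,t}=w_s\,p_{s+1}\cdots p_t\qquad(s\le t\le j).
\end{equation}
Both vanish for $t>j$.

\begin{theorem}\label{thm:dec}
For every instance there is a measure $\mu$ on bubbles such that, for all $s\le t\le N$,
\[
V_{s,t}=\int V^\omega_{s,t}\dd\mu(\omega)\qquad\text{and}\qquad M_{s,t}\ge\int M^\omega_{s,t}\dd\mu(\omega).
\]
Consequently, for any weights $\lambda_{s,t}\ge0$ and any $c\ge 0$, the inequality $\sum\lambda_{s,t}V_{s,t}\le c\sum\lambda_{s,t}M_{s,t}$ holds for all instances if and only if it holds for all bubbles.
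\end{theorem}

To construct $\mu$, let
\[
T_t(y)=\E[\min\{X_t,y\}]=\int_0^y\Pp[X_t>x]\dd x .
\]
The map $T_t$ is concave, nondecreasing and $1$-Lipschitz on $[0,\infty)$. It satisfies $T_t(y)\le y$ and has right derivative $\Pp[X_t>y]$. A \emph{trajectory} is a pair $(j,z)$ with $1\le j\le N$ and $z\ge\E[X_{j+1}]$. It determines thresholds and probabilities by
\[
y_j=z,\qquad y_{t-1}=T_t(y_t),\qquad p_t=\Pp[X_t>y_t]\qquad(1\le t\le j),
\]
and hence a bubble with end $j$. Let $\mu$ be counting measure in $j$ times Lebesgue measure in $z$.

For fixed $s$, the intervals $J_{s,j}=[V_{s+1,j+1},V_{s+1,j})$ with $s\le j\le N$ partition $[0,\infty)$. Some of them may be empty. The next lemma says that the trajectories ending at $j$ sweep out $J_{s,j}$ at time $s$.

\begin{lemma}\label{lem:cov}
For $s\le j\le N$ and every bounded Borel function $f$,
\[
\int_{\E[X_{j+1}]}^\infty f(y_s)\,w_s\dd z=\int_{J_{s,j}}f(y)\,\Pp[X_s>y]\dd y .
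\]
\end{lemma}
\begin{proof}
The map $z\mapsto y_s=T_{s+1}\circ\dots\circ T_j(z)$ is nondecreasing and Lipschitz. By the chain rule for right derivatives of nondecreasing maps, its right derivative is $p_{s+1}\cdots p_j=w_{s+1}$. By~\eqref{eq:dp}, it equals $V_{s+1,j+1}$ at $z=\E[X_{j+1}]$ and tends to $V_{s+1,j}$ as $z\to\infty$. Since $w_s=\Pp[X_s>y_s]\,w_{s+1}$, the identity is the substitution $y=y_s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dec}]
The intervals $J_{s,j}$ with $j\ge t$ partition $[0,V_{s+1,t})$. Lemma~\ref{lem:cov} with $f=1$ gives
\[
V_{s,t}=\int_0^{V_{s+1,t}}\Pp[X_s>y]\dd y=\int_{\{j\ge t\}}w_s\dd\mu .
\]
Next take $f(y)=\prod_{i=s+1}^t\Pp[X_i>y]$. On a trajectory with $j\ge t$ we have $y_s\le y_i$ for $s\le i\le t$, so $f(y_s)\ge p_{s+1}\cdots p_t$. By independence and Lemma~\ref{lem:cov},
\[
M_{s,t}=\int_0^\infty f(y)\,\Pp[X_s>y]\dd y\ge\int_{\{j\ge t\}}w_s\,p_{s+1}\cdots p_t\dd\mu .
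\]
Comparison with~\eqref{eq:bubble} proves the first statement. The second follows by integrating over $\mu$, since bubbles are themselves instances.
\end{proof}

\subsection{An Inequality of Hardy Type}\label{sec:hardy}

Fix a bubble. For a start $s\le j$, put
\[
u=j-s+1,\qquad \bar u=\min\{u,n\},\qquad B_s=\sum_{t=s}^jp_{s+1}\cdots p_t,
\]
and let $\bar B_s$ be the sum of the first $\bar u$ terms of $B_s$. By~\eqref{eq:bubble}, the online cost from $s$ is $\bar uw_s$ and the offline cost is $w_s\bar B_s$. The terms of $B_s$ are nonincreasing, so
\begin{equation}\label{eq:trunc}
\bar B_s\ge(\bar u/u)\,B_s .
\end{equation}

It is convenient to count time backwards. Let $a_u=w_{j+1-u}$ and discard the indices with $a_u=0$, which contribute no cost. This leaves $a_0\ge a_1\ge\dots\ge a_U>0$. Since $p_{s+1}\cdots p_t=w_{s+1}/w_{t+1}$, we have $B_s=D_u$, where
\begin{equation}\label{eq:Du}
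D_u=a_{u-1}\sum_{v=0}^{u-1}\frac1{a_v}.
\end{equation}

\begin{lemma}\label{lem:hardy1}
If $a_0\ge a_1\ge\dots\ge a_U>0$, then $\sum_{u=1}^Uu\,a_u\le3\sum_{u=1}^Ua_uD_u$.
\end{lemma}
\begin{proof}
Let $h$ be the piecewise linear function on $[1,U]$ with $h(u)=1/a_u$ at the integers, and let
\[
H(x)=\frac1{a_0}+\frac1{2a_1}+\int_1^xh .
\]
Fix $2\le u\le U$. The trapezoid rule gives $H(u-1)=\sum_{v=0}^{u-1}1/a_v-1/(2a_{u-1})$. Because $h$ is linear on $[u-1,u]$,
\[
\int_{u-1}^u\frac{\mathrm dx}{h(x)^2}=a_{u-1}a_u,\qquad
\int_{u-1}^u\frac{H(x)-H(u-1)}{h(x)^2}\dd x=\left[\frac{(x-u+1)^2}{2h(x)}\right]_{u-1}^u=\frac{a_u}2 .
\]
Also $1/h\ge a_u$ on this interval. Writing $\xi=x+\frac12$, we conclude that
\begin{equation}\label{eq:embed}
\int_{u-1}^u\frac H{h^2}\dd x=a_uD_u,\qquad\int_{u-1}^u\frac\xi h\dd x\ge u\,a_u .
\end{equation}
With $q=\xi h/(3H)$ and $H'=h$, we have pointwise
\[
\frac{3H}{h^2}-\frac\xi h-\left(\frac{\xi^3}{9H}\right)'=\frac{3H}{h^2}\,(1-q-q^2+q^3)=\frac{3H}{h^2}\,(1-q)^2(1+q)\ge0 .
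\]
Integrating over $[1,U]$ and using~\eqref{eq:embed} yields
\[
\sum_{u=2}^Ua_u(3D_u-u)\ge-\frac{(3/2)^3}{9H(1)}\ge-\frac34a_1 .
\]
Since $D_1=1$, the term $u=1$ equals $2a_1$, and the full sum is nonnegative.
\end{proof}

\subsection{A Matching Instance}\label{sec:match}

\begin{proposition}\label{prop:lb}
Let $N=n$. When $u=n-t+1$ periods remain, let $X_t=\frac2{u(u+1)}$ with probability $\frac u{u+2}$, and $X_t=0$ otherwise. The OSDC ratio of this instance is $3-\frac{3n}{(n+2)(\mathcal H_{n+1}-1)}$.
\end{proposition}
\begin{proof}
This is the bubble with $j=n$ and $a_u=2/((u+1)(u+2))$. From $\sum_{v=0}^{u-1}(v+1)(v+2)=u(u+1)(u+2)/3$ we get $D_u=(u+2)/3$. Hence
\[
\sum_s\OPT_s=\sum_{u=1}^na_uD_u=\frac23(\mathcal H_{n+1}-1),\qquad
\sum_s\ALG^{\mathrm D}_s=\sum_{u=1}^nu\,a_u=2(\mathcal H_{n+1}-1)-\frac{2n}{n+2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
The lower bound is Proposition~\ref{prop:lb}. By Lemma~\ref{lem:red} and Theorem~\ref{thm:dec}, it suffices to prove the upper bound for a bubble. There~\eqref{eq:trunc} gives
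\[
3\sum_s\OPT_s-\sum_s\ALG_s^{\mathrm D}\ge\sum_{u=1}^U\frac{\min\{u,n\}}u\cdot a_u(3D_u-u).
\]
By Lemma~\ref{lem:hardy1}, every partial sum of the sequence $a_u(3D_u-u)$ is nonnegative. The weights $\min\{u,n\}/u$ are positive and nonincreasing, so summation by parts shows that the right side is nonnegative.
\end{proof}

\section{Algorithm for OSCC}\label{sec:alg}

The optimal policy for OSCC depends on the end of the horizon, and therefore on the start. To compare different starts, we need one policy for all of them. We obtain it from a more demanding problem, in which coverage must continue until the calendar ends or a single contract of length $n$ is bought. Such a contract reaches the end of the horizon whatever the start was.

The state is the first uncovered period $\ell$. Set $C_{N+1}(\ell)=0$ for $\ell>N$, and $C_{t+1}(t)=\infty$ for $t\le N$. For $t=N,\dots,1$ and $\ell\ge t$, define
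\begin{align}
G_t(x)&=\min\Big\{nx,\ \min_{1\le r<n}\big(rx+C_{t+1}(t+r)\big)\Big\},\label{eq:G}\\
C_t(\ell)&=\E\big[\min\{G_t(X_t),C_{t+1}(\ell)\}\big].\label{eq:C}
\end{align}

\begin{quote}
\textbf{Algorithm 1.} Set $\ell=s$. In each period $t=s,\dots,\min\{s+n-1,N\}$, do nothing if $G_t(X_t)\ge C_{t+1}(\ell)$. Otherwise buy a contract whose length $r\in\{1,\dots,n\}$ attains the minimum in~\eqref{eq:G} at $x=X_t$. Stop if $r=n$, and set $\ell=t+r$ if $r<n$.
\end{quote}

\begin{lemma}\label{lem:cost}
Algorithm 1 is feasible and has expected cost at most $C_s(s)$.
\end{lemma}
\begin{proof}
When $\ell=t$ the algorithm buys a contract, because $C_{t+1}(t)=\infty$. So every period is covered. If the loop ran through period $N$, backward induction would give expected cost exactly $C_t(\ell)$ from period $t$ and state $\ell$. Ending the loop at the horizon can only lower the cost.
\end{proof}

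The function $G_t$ is concave and piecewise linear, with $G_t(0)=0$ and slopes in $\{1,\dots,n\}$. In particular it is an increasing bijection of $[0,\infty)$. Let $\rho_t(x)$ be its right slope at $x$.

Put $Y_t=G_t(X_t)$ for $t\le N$ and $Y_t=0$ for $t>N$. These variables are independent and have finite means. Comparing~\eqref{eq:C} with~\eqref{eq:dp} shows that \emph{$C_t(\ell)$ is the stopping value of $Y_t,\dots,Y_\ell$}. In the rest of this section and in Section~\ref{sec:C}, the maps $T_t$, the trajectories and the intervals $J_{s,j}$ are those of the sequence $Y$. The next lemma relates them to the true prices.

\begin{lemma}\label{lem:transport}
Consider a trajectory $(j,z)$ and a start $s\le j$ with $w_s>0$. If $x=G_s^{-1}(y_s)$, then $\Pp[X_t>x]\ge p_t$ for all $s\le t\le j$.
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{eq:transport}
T_t(G_t(x))\le G_{t-1}(x)\qquad(2\le t\le N),
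\end{equation}
by comparing the left side with each term in the definition of $G_{t-1}(x)$. For the term $nx$, use $T_t(G_t(x))\le G_t(x)\le nx$. For $r=1$, use $T_t(G_t(x))\le\E[Y_t]=C_t(t)$. For $2\le r<n$, put $\ell=t-1+r$. Then $G_t(x)\le(r-1)x+C_{t+1}(\ell)$. Since $T_t$ is nondecreasing and $1$-Lipschitz,
\[
T_t(G_t(x))\le(r-1)x+T_t(C_{t+1}(\ell))\le rx+C_t(\ell).
\]

Now we show by induction that $G_t(x)\le y_t$ for $s\le t\le j$. Equality holds at $t=s$. Suppose that the claim holds at $t-1$ but $G_t(x)>y_t$. The right derivative of $T_t$ at $y_t$ is $p_t$, which is positive because $w_s>0$. Hence
\[
T_t(G_t(x))>T_t(y_t)=y_{t-1}\ge G_{t-1}(x),
\]
contradicting~\eqref{eq:transport}. Finally, $\Pp[X_t>x]=\Pp[Y_t>G_t(x)]\ge\Pp[Y_t>y_t]=p_t$.
\end{proof}

\section{Competitive Ratio Upper Bound for OSCC}\label{sec:C}

\begin{theorem}\label{thm:C}
Every instance satisfies $\sum_s\ALG^{\mathrm C}_s\le\sum_sC_s(s)\le2e\sum_s\OPT_s$. Hence the optimal competitive ratio of OSCC with a random start lies in $[3,2e]$.
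\end{theorem}

Let $A=\sum_sC_s(s)=\sum_s\E[Y_s]$, and assume $A>0$. Let $\pi$ be the measure on triples $(s,j,z)$ with $s\le j$ that has density $w_s/A$ with respect to counting measure in $s$ times $\mu$. By Lemma~\ref{lem:cov}, $\pi$ is a probability measure. We regard $u,\bar u,B_s,\bar B_s$ from Section~\ref{sec:hardy}, and also
\[
\rho=\rho_s(G_s^{-1}(y_s)),
\]
as random variables under $\pi$. All of them lie in $[1,\max\{N,n\}]$. We use the increasing sequence
\[
m_1=3/8,\qquad m_k=k-1/2\quad(k\ge2).
\]
The proof combines three estimates under $\pi$.

\subsection{Lower Bound on the Offline Cost}

\begin{lemma}\label{lem:opt}
$\sum_s\OPT_s\ge A\cdot\E_\pi[\bar B_s/\rho]$.
\end{lemma}
\begin{proof}
By independence,
\[
\OPT_s=\int_0^\infty\Pp[X_s>x]\sum_{t=s}^{s+n-1}\prod_{i=s+1}^t\Pp[X_i>x]\dd x .
\]
Substitute $y=G_s(x)$, so that $\Pp[X_s>x]=\Pp[Y_s>y]$ and $\mathrm dx=\mathrm dy/\rho_s(x)$. Then apply Lemma~\ref{lem:cov} on each $J_{s,j}$. On every trajectory with $w_s>0$, Lemma~\ref{lem:transport} shows that the inner sum is at least $\bar B_s$. Thus $\OPT_s\ge\int_{\{j\ge s\}}w_s\bar B_s/\rho\dd\mu$, and we sum over $s$.
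\end{proof}

The next inequality controls $B_s$. Its proof is in Appendix~\ref{app:C}.

\begin{lemma}\label{lem:hardy2}
If $a_0\ge a_1\ge\dots\ge a_U>0$ and $D_u$ is given by~\eqref{eq:Du}, then $\sum_{u=1}^Um_ua_u/D_u\le2\sum_{u=1}^Ua_u$.
\end{lemma}

Applying it to each trajectory and integrating over $\mu$ gives
\begin{equation}\label{eq:two}
\E_\pi[m_u/B_s]\le2 .
\end{equation}

\subsection{The Cost of Overlap}

At a given price, $\rho$ is the length that Algorithm 1 buys. The variable $u$ is roughly the amount of remaining coverage at which it begins to refuse that price. The following lemma compares the two in geometric mean.

\begin{lemma}\label{lem:overlap}
$\E_\pi[\ln(m_{\bar u}/\rho)]\ge-1$.
\end{lemma}
\begin{proof}
Fix $s$. For $y\in J_{s,j}$ put $\bar u(y)=\min\{j-s+1,n\}$, and write $f_k=\ln m_k$. We have $\int_0^\infty\phi(y)\Pp[Y_s>y]\dd y=\E[\int_0^{Y_s}\phi(y)\dd y]$ for bounded $\phi$. By Lemma~\ref{lem:cov} and the substitution $y=G_s(x)$, it therefore suffices to prove that
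\begin{equation}\label{eq:goal}
\int_0^{y^*}f_{\bar u(y)}\dd y\ge\int_0^{x^*}\rho_s(x)\big(\ln\rho_s(x)-1\big)\dd x
\end{equation}
for every $x^*\ge0$, where $y^*=G_s(x^*)$.

Let $1\le k<n$. We have $\bar u(y)>k$ exactly when $y<C_{s+1}(s+k)$. So the set $\{y<y^*:\bar u(y)>k\}$ has length $L_k=\min\{y^*,C_{s+1}(s+k)\}$. As $\rho_s$ is nonincreasing, there is $x_k\le x^*$ with
\[
\int_0^{x^*}(\rho_s(x)-k)^+\dd x=G_s(x_k)-kx_k .
\]
This quantity is at most $y^*$, and by~\eqref{eq:G} it is at most $C_{s+1}(s+k)$. So it is at most $L_k$. Since $f_k$ is increasing and $y^*=\int_0^{x^*}\rho_s$,
\begin{align*}
\int_0^{y^*}f_{\bar u(y)}\dd y&=f_1y^*+\sum_{k=1}^{n-1}(f_{k+1}-f_k)L_k\\
&\ge\int_0^{x^*}\Big(f_1\rho_s(x)+\sum_{k=1}^{n-1}(f_{k+1}-f_k)(\rho_s(x)-k)^+\Big)\dd x=\int_0^{x^*}\sum_{k=1}^{\rho_s(x)}f_k\dd x .
\end{align*}
Finally $f_k\ge\int_{k-1}^k\ln v\dd v$. For $k=1$ this is $3/8>1/e$, and for $k\ge2$ it follows from concavity. Hence $\sum_{k=1}^rf_k\ge r(\ln r-1)$ for all $r\ge1$, which proves~\eqref{eq:goal}.
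\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}

The first inequality is Lemma~\ref{lem:cost}. The ratio $m_k/k$ is increasing, so~\eqref{eq:trunc} gives $\bar B_s\ge(m_{\bar u}/m_u)B_s$. By Lemma~\ref{lem:opt} and two applications of Jensen's inequality,
\[
\frac1A\sum_s\OPT_s\ge\E_\pi\Big[\frac{m_{\bar u}}\rho\cdot\frac{B_s}{m_u}\Big]
\ge\exp\Big(\E_\pi\Big[\ln\frac{m_{\bar u}}\rho\Big]-\ln\E_\pi\Big[\frac{m_u}{B_s}\Big]\Big).
\]
By Lemma~\ref{lem:overlap} and~\eqref{eq:two}, the right side is at least $1/(2e)$. The lower bound $3$ follows from Theorem~\ref{thm:D}, since $\ALG^{\mathrm C}_s\ge\ALG^{\mathrm D}_s$.\qed

\section{Seasonal Prices and Free Order}

In the \emph{seasonal model} the calendar is infinite, the prices are independent with $F_{t+P}=F_t$, and the start is uniform on $\{1,\dots,P\}$. Exactly $n$ periods must be covered.

\begin{corollary}\label{cor:season}
For all $P$ and $n$, the seasonal ratio is at most $3$ in OSDC and at most $2e$ in OSCC. In neither model does a constant below $3$ hold for all $P$ and $n$.
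\end{corollary}
\begin{proof}
Apply Theorems~\ref{thm:D} and~\ref{thm:C} to the first $N=KP$ periods. The end of the calendar affects fewer than $n$ starts, and each of these has costs at most $n\max_t\E[X_t]$. Divide by $N$ and let $K\to\infty$.

For the lower bound, append a price $X_{n+1}=0$ to the instance of Proposition~\ref{prop:lb} and repeat it with period $n+1$. Coverage is free from the first such price on, so the ratio is unchanged.
\end{proof}

With $P=n$, the decision-maker sees $F_1,\dots,F_n$ in a random cyclic shift. A uniform shift of a uniform permutation is a uniform permutation, so averaging gives the following.

\begin{corollary}\label{cor:free}
Suppose that the algorithm chooses the order of $F_1,\dots,F_n$. Against the expected offline cost in a uniformly random order, it can achieve ratio $3$ in OSDC and $2e$ in OSCC. Moreover, in each model, every order has a cyclic shift for which the same bound holds against the offline cost in that shift.
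\end{corollary}

\begin{remark}\rm
No constant is possible if the offline benchmark may use its own best order. Take one price equal to $1$, and $n-1$ prices that are $0$ or $2^n$ with equal probability. With the unit price first, the offline cost is at most $2$. An algorithm that opens with a random price pays $2^{n-1}\ge n$ in expectation for the first period. One that opens with the unit price pays at least $1$ per period, because the minimum of the other prices has mean $2$.
\end{remark}

Because the bounds hold for all distributions, they can also be achieved at every price level at once.

\begin{corollary}
Suppose that all supports are finite. There is a randomized OSDC algorithm such that, for every $x$, the expected total length bought at prices above $x$ is at most $3$ times that of the offline optimum. The same holds in OSCC with $2e$.
\end{corollary}
\begin{proof}
There are finitely many deterministic algorithms with lengths at most $n$, and finitely many distinct levels $x$. Given a distribution $\nu$ on the levels, let $g(v)=\nu(\{x:x<v\})$. This function is nondecreasing, so it commutes with minima. Theorems~\ref{thm:D} and~\ref{thm:C}, applied to the prices $g(X_t)$, give an algorithm that satisfies the required inequalities on average over $\nu$. The minimax theorem completes the proof.
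\end{proof}

\section{Beyond Known and Independent Distributions}\label{sec:beyond}

We return to the finite calendar with a uniform start. The two results below show that knowledge of the distributions is dispensable, while independence is not. We have not optimized their constants. The proofs are in Appendix~\ref{app:beyond}.

\begin{theorem}\label{thm:sample}
Suppose that the distributions are unknown and that the algorithm receives in advance one independent sample from each $F_t$. There are algorithms with ratio at most $32$ in OSDC and at most $64$ in OSCC.
\end{theorem}

\begin{theorem}\label{thm:corr}
Let $b\ge4$, and let the prices be arbitrarily correlated with values in $[1,b]$. In both models, a deterministic algorithm that does not know their law has ratio at most $16\lceil\log_2b\rceil$. Conversely, for some stationary Markov chain with values in $[1,b]$ and some $n$ and $N$, every algorithm has ratio at least $(\log_2b)/14$, even if it knows the law.
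\end{theorem}

\section{Final Remarks}

With a random start, independence alone gives a constant competitive ratio for online contract selection, and for deferred contracts the constant is $3$. For any other distribution of the start and the horizon, Theorem~\ref{thm:dec} reduces the exact OSDC ratio to maximizing an explicit function of at most $N$ probabilities.

We have not closed the gap between $3$ and $2e$ for OSCC. Our algorithms also use the order of the distributions, so Corollary~\ref{cor:free} does not cover a random order that is hidden from the algorithm. A further question is whether~\eqref{eq:main} keeps the constant $3$ when the decision-maker must buy a basis of a matroid in each interval.

\small
\appendix

\section{Missing Proofs from Section~\ref{sec:C}}\label{app:C}

\begin{proof}[Proof of Lemma~\ref{lem:hardy2}]
Since $D_u\ge1$ and $m_1,m_2\le2$, the claim is clear for $U\le2$. Let $U\ge3$, and put $K_u=\sum_{v=1}^u1/a_v$.

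For $u\ge4$ we have $D_u\ge a_uK_{u-1}$. The Cauchy--Schwarz inequality gives $(u+1)^2/K_u\le(u-1)^2/K_{u-1}+4a_u$. Therefore
\[
\frac{m_ua_u}{D_u}\le\frac{u^2-(u-1)^2}{2K_{u-1}}\le2a_u+\frac{u^2}{2K_{u-1}}-\frac{(u+1)^2}{2K_u}.
\]
These inequalities telescope to $\sum_{u=4}^Um_ua_u/D_u\le2\sum_{u=4}^Ua_u+8/K_3$.

It remains to bound $8/K_3$ and the first three terms. By Cauchy--Schwarz, $(3+3+4)^2\le K_3(9a_1+9a_2+16a_3)$, so
\[
8/K_3\le0.72a_1+0.72a_2+1.28a_3 .
\]
Also $D_3\ge1+a_2/a_1\ge1+a_3/a_1$, so $a_3/D_3\le a_1a_3/(a_1+a_3)\le(a_1+a_3)/4$. Hence
\[
\sum_{u=1}^3\frac{m_ua_u}{D_u}+\frac8{K_3}\le\frac38a_1+\frac32a_2+\frac58(a_1+a_3)+\frac8{K_3}\le1.72a_1+2.22a_2+1.905a_3 .
\]
As $a_2\le a_1$, this is at most $2(a_1+a_2+a_3)$.
\end{proof}

\section{Missing Proofs from Section~\ref{sec:beyond}}\label{app:beyond}

Let $S(r)=\sum_{s=1}^NM_{s,s+r-1}$. Then $S$ is nonincreasing and $\sum_s\OPT_s=\sum_{r=1}^nS(r)$. Neither fact uses independence.

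Both upper bounds use contracts of doubling lengths, as in \citet{Disser20}. Number the periods $1,2,\dots$ from the start. For every $K\ge0$ such that period $2^{K+1}-1$ must be covered, \emph{stage} $K$ selects one price among the periods $1,\dots,2^{K+1}-1$ by a stopping rule. The stages run in parallel.

In OSDC, stage $K$ buys length $2^{K+1}$, and simultaneous purchases are added. In OSCC it buys length $2^{K+2}$, and only the longest of simultaneous purchases is made. In either case, stage $K$ provides for the periods $2^{K+1}-1,\dots,2^{K+2}-2$, so the algorithm is feasible. Let $A_K$ be the expected price selected in stage $K$, summed over the starts. The total cost is then at most
\begin{equation}\label{eq:doubling}
\Sigma=\sum_{K:\,2^{K+1}-1\le n}2^{K+1}A_K\quad\text{in OSDC},\qquad\text{and }2\Sigma\text{ in OSCC}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sample}]
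Break ties by attaching independent uniform tags to all prices and samples. Split the periods of stage $K$ into consecutive blocks of sizes $2^K,2^{K-1},\dots,1$. In a block of size at least $2$, accept the first price below the second smallest sample of that block. In the last block, accept the price.

A block of size at least $2$ is passed only if the two smallest among its prices and samples are both samples. As in \citet{RWW20}, condition on the unordered pair of values in each period. The roles within the pairs are then independent fair coin flips. The event has probability $1/4$ if the two smallest values belong to different periods, and probability $0$ otherwise.

The blocks are independent, so the block of size $2^k$ is reached with probability at most $4^{k-K}$, independently of its contents. For $k\ge1$, a price accepted there is at most the second smallest sample. This in turn is at most the sum of the sample minima over the two halves of the block. Summing over the starts gives
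\[
A_K\le4^{-K}S(1)+\sum_{k=1}^K4^{k-K}\cdot2S(2^{k-1}).
\]
Now $\sum_{K\ge k}2^{K+1}4^{k-K}=2^{k+2}$, and $2^iS(2^i)\le2\sum_{2^{i-1}<r\le2^i}S(r)$ for $i\ge1$. Therefore
\[
\Sigma\le4S(1)+16\sum_{i\ge0:\,2^i\le n}2^iS(2^i)\le32\sum_{r=1}^nS(r),
\]
and~\eqref{eq:doubling} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:corr}]
\emph{Upper bound.} We use geometric thresholds, which are familiar from online search~\citep{EFKT01}. Let $L=\lceil\log_2b\rceil$, and consider a stage with $r$ periods. If $r<L$, accept the first price. Otherwise form $L$ consecutive blocks of $q=\lfloor r/L\rfloor$ periods, and in block $i$ accept the first price that is at most $2^i$. Block $L$ accepts any price. The selected price is at most
\[
2+\sum_{i=1}^{L-1}2^i\cdot\mathbf 1\{\text{the minimum of block }i\text{ exceeds }2^i\}.
\]
For each fixed $i$, as the start varies, block $i$ runs through distinct intervals of length $q$ in the calendar. Moreover, $2+\sum_{i\ge1}2^i\mathbf 1\{v>2^i\}\le2v$ for every $v\ge1$. So in both cases the expected selected price, summed over the starts, is at most
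\[
\beta(r)=2S(\max\{1,\lfloor r/L\rfloor\}).
\]
The function $\beta$ is nonincreasing, and each argument of $S$ occurs for at most $2L$ values of $r$. Hence $\Sigma\le2\sum_{r\le n}\beta(r)\le8L\sum_{r\le n}S(r)$, and~\eqref{eq:doubling} gives the claim.

\emph{Lower bound.} It suffices to treat OSDC. Let $n=K=\lfloor\frac12\log_2b\rfloor$, and consider the following chain on $\{0,\dots,K\}$. State $0$ moves to $1$, and state $K$ moves to $0$. Every other state $k$ moves to $k+1$ or to $0$ with equal probability. The price is $1$ in state $0$, and $K2^k\le b$ in state $k\ge1$. The stationary distribution is proportional to the weights $1$ for state $0$ and $2^{1-k}$ for state $k\ge1$. We start the chain from this distribution and let $N\to\infty$, so that the end of the calendar is negligible.

From state $k\ge1$, the expected number of periods before the first visit to $0$ is at most $2$. The offline cost is thus at most $2K2^k+K\le3K2^k$. From state $0$ it is $K$. The weighted offline cost is at most $6K^2+K\le7K^2$.

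From state $k\ge1$, let $Z$ equal the price before the first visit to state $0$, and let it be $0$ from that visit on. Then $Z$ is a martingale during the first $K-k+1$ periods, and it never exceeds the price. By optional stopping, each of these periods costs any online algorithm at least $K2^k$ in expectation. The weighted online cost is therefore at least
\[
\sum_{k=1}^K2K(K-k+1)=K^2(K+1).
\]
The limiting ratio is at least $(K+1)/7>(\log_2b)/14$.
\end{proof}

\end{document}
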